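\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Loops}{\mathcal{L}}
\newcommand{\AF}{\mathbb{AF}_p}
\newcommand{\Ap}{\mathbb{A}_p}
\newcommand{\x}{\times}
\newcommand{\tw}[1]{L^{\dagger}_{#1}}
\DeclareMathOperator{\Hom}{Hom}
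\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\incl}{incl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title{Symmetries of evaluation maps and transfers for free loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{RSS2}, Reeh, Schlank, and Stapleton made the evaluation map of the $n$-fold free loop space natural for all stable maps between classifying spectra of saturated fusion systems, equivariantly for $\Sigma_n$. We extend their theorem to a larger family of functors, one of which is $\GL_n(\Z_p)$-equivariant. The extension is optimal: a collection of automorphisms and partial evaluations can be made natural simultaneously if and only if it respects direct sum decompositions of the tori involved. We also prove a classification and uniqueness theorem for these functors, and we replace the torus by an arbitrary finite $p$-group.
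\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{RSS1}, Reeh, Schlank, and Stapleton defined transfers on $(S^1)^n\x\Loops^nX$ that commute with the evaluation map to $X$. In \cite{RSS2}, they carried the construction over to saturated fusion systems, and so to all stable maps between $p$-completed classifying spectra of finite groups. Their functors $\tw n$ are compatible with partial evaluation, with iteration, and with permutations of the $n$ circles.

The $p$-adic torus has a much larger symmetry group, namely $\GL_n(\Z_p)$, and this is the group that acts in the character theory \cite{HKR} which motivated the construction. The usual transfer on free loop spaces, which keeps only the loops that lift to a cover, is $\GL_n(\Z_p)$-equivariant (see \cite[Section 4]{RSS2}, and \cite{Ragimov} for its use with $\pi$-finite spaces). But it does not commute with evaluation. The goal of this paper is to determine exactly which symmetries and evaluations can be natural at the same time, and to what extent the resulting functors are unique.

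It turns out that evaluation can be combined with all of $\GL_n(\Z_p)$, and that each partial evaluation costs a definite amount of symmetry. To prove the second statement, we must control arbitrary functors on the Burnside category, whose values are virtual bisets with no geometric origin. We do this by attaching a system of $p$-adic measures to any such functor. The first moments of these measures then split the torus.

\subsection*{The results in more detail}

Fix a prime $p$. As in \cite{RSS2}, a \emph{fusoid} is a finite formal union of fusion systems, always saturated here, and $\AF$ is the $p$-complete Burnside category of fusoids. Thus $\AF(\cE,\cF)$ is the group of stable maps between the $p$-completed classifying spectra. The morphisms induced by fusion preserving homomorphisms are called \emph{forward maps}.

A \emph{lattice} is a finitely generated free $\Z_p$-module. For a lattice $\Lambda$ and a fusoid $\cF$ on $S$, put
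\[
T_\Lambda=\Lambda/p^e\Lambda,\qquad \Loops^\Lambda\cF=\coprod_{[a\colon\Lambda\to S]}C_\cF(a).
\]
Evaluation $T_\Lambda\x\Loops^\Lambda\cF\to\cF$ makes sense when every element of $S$ has order dividing $p^e$. We then say that $\cF$ has \emph{level $e$}, and functors involving $T_\Lambda$ are always defined on the fusoids of level $e$. A \emph{transfer structure} on $T_\Lambda\x\Loops^\Lambda$, or on $\Loops^\Lambda$, is a $\Z_p$-linear functor on the Burnside category that agrees with it on objects and on forward maps. These are properties (ii) and (iv) of \cite[Theorem 1.1]{RSS2}.

A pair of homomorphisms $f\colon\Lambda'\to\Lambda$ and $g\colon\Lambda\to\Lambda'$ determines a map
\begin{equation}\label{eqEv}
\ev_{f,g}\colon T_\Lambda\x\Loops^\Lambda\cF\to T_{\Lambda'}\x\Loops^{\Lambda'}\cF,\qquad (t,z)\mapsto\bigl(gt,\ a(t-fgt)\,z\bigr),
\end{equation}
which takes the component of $a$ to the component of $af$. For $\Lambda'=0$ this is evaluation. For the inclusion of a summand and a projection onto it, it is partial evaluation. For $f=g^{-1}$ it is the diagonal action of $g\in\GL(\Lambda)$.

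A \emph{block decomposition} of a lattice is an unordered direct sum decomposition into nonzero submodules, called \emph{blocks}. A \emph{block map} is a homomorphism that takes each block onto a block or to zero.

\begin{theorem}\label{thmExistence}
For every $e$ and every lattice $\Lambda$ with a block decomposition, there is a transfer structure $\tw\Lambda$ on $T_\Lambda\x\Loops^\Lambda$. These functors have the following properties:
\begin{enumerate}
\item[$(\emptyset)$] If $\Lambda=\Z_p^n$ and the blocks are the coordinate lines, then $\tw\Lambda$ is the functor $\tw n$ of \cite[Theorem 1.1]{RSS2}. In particular, $\tw0=\Id$.
\item For every block map $f$ and every $g$, the maps $\ev_{f,g}$ form a natural transformation $\tw\Lambda\Rightarrow\tw{\Lambda'}$.
\item In particular, evaluation, partial evaluation along any sum of blocks, and all automorphisms that permute the blocks are natural. If $\Z_p^n$ is taken as a single block, the functor is $\GL_n(\Z_p)$-equivariant.
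\item The inclusion of the $\Lambda''$-loops that are constant in $T_{\Lambda'}$ is a natural transformation $\tw{\Lambda'\oplus\Lambda''}\Rightarrow\tw{\Lambda''}\circ\tw{\Lambda'}$.
\end{enumerate}
\end{theorem}

The transfers of \cite{RSS1} wind each coordinate loop around itself until it lifts. We allow much more general rules. A \emph{winding system} (Definition \ref{defWinding}) assigns to each open subgroup $U\leq\Lambda$ a $\Z_p$-valued measure on $\Hom(\Lambda,U)$, subject to a cocycle condition.

Our second theorem is a converse to the first. A \emph{diagram} is any family of lattices with any family of pairs $(f,g)$ between them, endomorphisms allowed. It is \emph{realizable at level $e$} if one can choose a transfer structure on each $T_\Lambda\x\Loops^\Lambda$ so that all of the maps $\ev_{f,g}$ are natural. Nothing else is assumed about these transfer structures, and no relation between different levels is required.

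\begin{theorem}\label{thmCriterion}
The following conditions on a diagram are equivalent:
\begin{enumerate}
\item It is realizable at infinitely many levels.
\item It is realizable at every level.
\item Its lattices carry winding systems with which every $f$ is compatible.
\end{enumerate}
If every $f$ is injective, as it is for automorphisms and partial evaluations, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item Its lattices have block decompositions for which every $f$ is a block map.
\end{enumerate}
\end{theorem}

So the functors of Theorem \ref{thmExistence} realize every diagram of injections that can be realized at all. Without injectivity, condition (iv) is not necessary (Example \ref{exNoninjective}), and we have no criterion more explicit than (iii). In the setting of \cite{RSS2}, however, there is an explicit answer for all homomorphisms.

\begin{cor}\label{corMonomial}
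Consider the diagram of the lattices $\Z_p^n$, $n\geq0$, with their permutations and coordinate partial evaluations. It remains realizable at infinitely many levels after adding further pairs $(f,g)$ if and only if each $f$ takes every standard basis vector to zero or to a unit multiple of a standard basis vector. In particular, the group $\Sigma_n$ in \cite[Theorem 1.1]{RSS2} can be enlarged to $\Z_p^\times\wr\Sigma_n$, and no other choice of functors allows a larger subgroup of $\GL_n(\Z_p)$.
\end{cor}

A change of coordinates identifies $\tw\Lambda$ with $T_\Lambda\x F_\Lambda$, where $F_\Lambda$ is a transfer structure on $\Loops^\Lambda$ that is independent of $e$. Evaluation becomes evaluation at the base point, $\ev_0\colon\Loops^\Lambda\cF\to\cF$. We say that a transfer structure $F$ on $\Loops^\Lambda$ \emph{respects products} if, for each finite $p$-group $Q$, the inclusion of the loops that are constant in $Q$ is a natural transformation $Q\x F(-)\Rightarrow F(Q\x-)$. Product axioms have long been used to characterize transfers; compare \cite{Lewis}.

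\begin{theorem}\label{thmUniqueness}
Let $\Lambda$ be a nonzero lattice.
\begin{enumerate}
\item The transfer structures on $\Loops^\Lambda$ that respect products are in bijection with the winding systems on $\Lambda$.
\item Among these, the ones for which $\ev_0$ and the action of $\GL(\Lambda)$ are natural correspond to the measures of total mass $1$ on $p\Z_p$. Any two are isomorphic, compatibly with $\ev_0$ and $\GL(\Lambda)$.
\item Let $F_n$, $n\geq1$, be transfer structures on $\Loops^{\Z_p^n}$ such that $F_1$ respects products, $\ev_0$ is natural for $F_1$, and the exponential laws $F_{n+m}\cong F_m\circ F_n$ are natural. This family is isomorphic to the one underlying the functors $\tw n$, compatibly with permutations, partial evaluations, and the exponential laws.
\end{enumerate}
\end{theorem}

The definition of $\Loops^\Gamma$ makes sense for any finitely generated pro-$p$ group $\Gamma$. For a finite $p$-group $P$, the fusoid $\Loops^P\cF$ models $\Map(BP,B\cF)$ by \cite[Corollary 4.5 and Theorem 6.3]{BLO}. Our last result concerns these nonabelian sources.

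\begin{theorem}\label{thmNonabelian}\leavevmode
\begin{enumerate}
\item For every finite $p$-group $P$, there is a transfer structure on $P\x\Loops^P$, defined on all of $\AF$, for which evaluation $P\x\Loops^P\cF\to\cF$ and the diagonal action of $\Aut(P)$ are natural.
\item Let $f\colon\Gamma'\to\Gamma$ be a homomorphism of finitely generated pro-$p$ groups. There are transfer structures making $f^*\colon\Loops^\Gamma\to\Loops^{\Gamma'}$ natural if and only if $f(\Gamma')$ is a retract of $\Gamma$.
\end{enumerate}
\end{theorem}

\subsection*{Outline}
Section \ref{secRecollections} collects the facts we use about Burnside categories, and Section \ref{secFusion} reduces all of our questions from fusion systems to $p$-groups. Section \ref{secWinding} builds a functor from a winding system, and Section \ref{secProperties} deduces Theorem \ref{thmExistence}. Section \ref{secExtraction} goes the other way and extracts a winding system from an arbitrary transfer structure. Section \ref{secBlocks} proves Theorem \ref{thmCriterion} and Corollary \ref{corMonomial}, Section \ref{secUniqueness} proves Theorem \ref{thmUniqueness}, and Section \ref{secNonabelian} proves Theorem \ref{thmNonabelian}.

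\section{Recollections about Burnside categories}\label{secRecollections}

We compose from right to left, which is opposite to the convention of \cite{RSS2}. Pro-$p$ groups are finitely generated and homomorphisms are continuous.

Let $\Ap\subset\AF$ be the full subcategory of formal unions of finite $p$-groups. We regard its objects as finite groupoids. Its morphisms are $\Z_p$-linear combinations of spans $\ph\circ\pi^!$, where $\pi\colon Y\to X$ is a finite cover and $\ph\colon Y\to Z$ is a map of groupoids. Spans are added by disjoint union and composed by pullback. For groups, $\Ap(G,H)$ is free on the elements $[K,\psi]=\psi\circ\tr^G_K$, where $K\leq G$ and $\psi\colon K\to H$ are taken up to conjugacy.

Let $\ph\colon G'\to G$ be a homomorphism, $H\leq G$, and $H'=\ph^{-1}H$. If $G$ is abelian, or if $\ph(G')H=G$, the double coset formula reads
\begin{equation}\label{eqMackey}
\tr^G_H\circ\,\ph=\frac{[G:H]}{[G':H']}\;\ph\circ\tr^{G'}_{H'}.
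\end{equation}
In the second case the coefficient is $1$.

For a pro-$p$ group $\Gamma$, let $\Loops^\Gamma X$ be the groupoid of pairs $(x,a)$ with $x\in X$ and $a\colon\Gamma\to\Aut(x)$. A homomorphism $f\colon\Gamma'\to\Gamma$ induces $f^*\colon\Loops^\Gamma X\to\Loops^{\Gamma'}X$. For $\Gamma'=1$ this is $\ev_0$.

For a finite $p$-group $Q$, put $\Phi^QX=\Z_p[\pi_0\Loops^QX]$. This is a linear functor on $\Ap$, where $\pi^!$ takes $(x,a)$ to the sum of its lifts along $\pi$. Up to nonzero factors, its matrix entries are the numbers of fixed points, or marks, of bisets. By Burnside's theorem on marks, the functors $\Phi^Q$ are therefore jointly faithful. They take products to tensor products, and the trivial homomorphisms give a natural inclusion $\Phi^1\subset\Phi^Q$. A basis of $\Phi^Q\Loops^\Gamma G$ is given by the conjugacy classes of homomorphisms $\Gamma\x Q\to G$.

Now let $\cF$ be a saturated fusion system on $S$, and let $i_\cF\colon S\to\cF$ be the forward map given by the identity of $S$. We use three facts.
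\begin{itemize}
\item[(F1)] The map $i_\cF$ has a section $j_\cF$, and $j_\cF i_\cF$ is the characteristic idempotent $\omega_\cF$. A morphism $x\colon S\to Y$ factors through $i_\cF$ if and only if $x\circ\ph=x\circ\incl$ for all $P\leq S$ and $\ph\in\cF(P,S)$. See \cite{Ragnarsson} and \cite[Section 2]{RSS2}.
\item[(F2)] We have $\omega_\cF=\sum c_{P,\ph}[P,\ph]$, where $P$ runs through representatives of the $S$-conjugacy classes of subgroups and $\ph\in\cF(P,S)$. The sum $\sum_\ph c_{P,\ph}$ is $1$ for $P=S$ and $0$ otherwise. See \cite[Lemma 5.1]{RSS2}.
\item[(F3)] If $R\leq S$ is fully centralized, then $C_\cF(R)$ is a saturated fusion system on $C_S(R)$, and every $\cF$-isomorphism $R'\to R$ extends in $\cF$ to $R'C_S(R')$. See \cite[Definition 1.2 and Proposition A.6]{BLO}.
\end{itemize}
These apply to fusoids one component at a time.

\section{Transfer structures for saturated fusion systems}\label{secFusion}

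The passage from $p$-groups to fusion systems is made in \cite[Sections 4 and 5]{RSS2} by computing with two particular functors. We need it for all transfer structures, so we argue with a universal property, in the manner of the stable element theorem of \cite{RS}.

Fix a pro-$p$ group $\Gamma$ and a finite $p$-group $T$, and write $M=T\x\Loops^\Gamma$. In each $\cF$-conjugacy class of homomorphisms $\Gamma\to S$, choose a representative $a$ with fully centralized image, and let $\Loops^\Gamma\cF$ be the union of the $C_\cF(a)$. For each $b\colon\Gamma\to S$, use (F3) to choose $\zeta_b\in\cF(b(\Gamma)C_S(b),S)$ such that $\zeta_bb$ is a representative. For a representative $a$, let $\zeta_a$ be the inclusion. The maps $T\x\zeta_b$ define a morphism
\[
I_\cF\colon M(S)\to M(\cF).
\]
Call $x\colon M(S)\to Y$ \emph{stable} if $x\circ M(\ph)=x\circ M(\incl)$ for all $P\leq S$ and $\ph\in\cF(P,S)$.

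\begin{lemma}\label{lemStable}
The morphism $I_\cF$ is stable, and every stable morphism factors uniquely through it.
\end{lemma}

\begin{proof}
Write $x_b$ for the restriction of $x$ to $T\x C_S(b)$. Stability means that
\begin{equation}\label{eqStable}
x_{\ph b}\circ(T\x\ph)=x_b\quad\text{on }T\x C_P(b)
\end{equation}
for all $\ph\in\cF(P,S)$ and $b\colon\Gamma\to P$. Let $a=\zeta_bb$. On $b(\Gamma)C_P(b)$, the maps $\zeta_{\ph b}\ph$ and $\zeta_b$ differ by a morphism of $\cF$ that fixes $a$. On $C_P(b)$ they therefore differ by a morphism of $C_\cF(a)$, so $I_\cF$ is stable.

Let $x$ be stable and let $a$ be a representative. Every morphism of $C_\cF(a)$ extends to a morphism of $\cF$ fixing $a$. By \eqref{eqStable} and (F1), $x_a$ factors uniquely through $T\x C_\cF(a)$. These factorizations define the only possible $y$ with $x=yI_\cF$, and \eqref{eqStable} for $\ph=\zeta_b$ shows that this equation holds.
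\end{proof}

By the lemma, a fusion preserving $\ph$ from $\cE$ to $\cF$ induces a unique $M(\cE)\to M(\cF)$ whose composite with $I_\cE$ is $I_\cF M(\ph)$. It is given on components by $\ph$ followed by a change of representative, as in \cite[Theorem 1.1(iv)]{RSS2}. The maps $f^*$ and $\ev_{f,g}$ pass from $p$-groups to fusoids in the same way.

\begin{prop}\label{propExtend}
Every transfer structure $F$ on $M$ over $\Ap$ extends uniquely to a transfer structure over $\AF$. If $F$ and $F'$ are any functors on $\AF$, a natural transformation $\eta$ between their restrictions to $\Ap$ extends uniquely, and the extension is characterized by $\eta_\cF F(i_\cF)=F'(i_\cF)\eta_S$. The same holds at each level $e$.
\end{prop}

\begin{proof}
For stable $x$, (F2) gives
\[
xF(\omega_\cF)=\sum_{P,\ph}c_{P,\ph}\,xM(\ph)F(\tr^S_P)=\sum_P\Bigl(\sum_\ph c_{P,\ph}\Bigr)xM(\incl)F(\tr^S_P)=x.
\]
The morphism $F(\omega_\cF)$ is itself stable by (F1), so $F(\omega_\cF)=J_\cF I_\cF$ for a unique $J_\cF$. Then $I_\cF J_\cF I_\cF=I_\cF$, and hence $I_\cF J_\cF=\id$. It follows that
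\[
F(\alpha):=I_\cF\,F(j_\cF\alpha i_\cE)\,J_\cE,\qquad\alpha\in\AF(\cE,\cF),
\]
defines a linear functor with $F(i_\cF)=I_\cF$. If $\alpha$ is the forward map of $\ph$, then $\alpha i_\cE=i_\cF\ph$ gives $F(\alpha)I_\cE=I_\cF M(\ph)$, so $F$ is a transfer structure. Any extension satisfies $F(\alpha)I_\cE=I_\cF F(j_\cF\alpha i_\cE)$, which proves uniqueness.

The statement about $\eta$ holds because every fusoid is a retract of an object of $\Ap$; see also \cite[Proposition 6.4]{RSS2}. Only subgroups of the underlying groups were used, so the argument applies at each level.
\end{proof}

From now on we may therefore work entirely in $\Ap$.

\section{The functor $F^\theta$ of a winding system}\label{secWinding}

A \emph{measure} on a profinite set $\lim Z_i$ is an element of $\lim\Z_p[Z_i]$. We write $[z]$ for the Dirac measure at $z$. Sets of homomorphisms between pro-$p$ groups are profinite, and composition of homomorphisms extends bilinearly to measures.

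\begin{definition}\label{defWinding}
Suppose we are given a measure $\theta_U$ on $\Hom(\Gamma,U)\subset\End(\Gamma)$ for each open subgroup $U\leq\Gamma$. For a measure $\nu$ on $\Hom(\Gamma,\Delta)$ and an open subgroup $V\leq\Delta$, put
\[
r_V(\nu)=\int[h]\,\theta_{h^{-1}V}\,d\nu(h).
\]
This makes sense because $h\mapsto h^{-1}V$ is locally constant. We call $\theta$ a \emph{winding system} if
\[
\theta_\Gamma=[\id]\qquad\text{and}\qquad r_V(\theta_U)=\theta_V\quad\text{for all open }V\leq U\leq\Gamma.
\]
Let $\theta'$ be a winding system on $\Gamma'$, with operators $r'$. A measure $\nu$ on $\Hom(\Gamma',\Gamma)$ is \emph{compatible} with $\theta'$ and $\theta$ if $\theta_U\nu=r'_U(\nu)$ for all $U$. For a homomorphism $f$, this says that
\begin{equation}\label{eqCompatible}
\theta_U[f]=[f]\,\theta'_{f^{-1}U}.
\end{equation}
\end{definition}

When $\Gamma$ is a lattice and each $\theta_U$ is the Dirac measure at an isomorphism $\Gamma\cong U$, a winding system is the Pontryagin dual of a power section in the sense of Barthel and Stapleton \cite[Section 6]{BS}.

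Let $\pi\colon Y\to X$ be a finite cover. Following \cite{RSS1}, form the pullback $PB(\pi)=\Loops^\Gamma X\x_XY$, a finite cover of $\Loops^\Gamma X$. Its objects are the pairs $(y,a)$ with $a\colon\Gamma\to\Aut(\pi y)$. The stabilizer $a^{-1}(\Aut y)\leq\Gamma$ is constant on components. Let $PB_U(\pi)$ be the part where it equals $U$, and let $\pi_U\colon PB_U(\pi)\to\Loops^\Gamma X$ be the projection. Each $h\colon\Gamma\to U$ gives a map over $Y$,
\[
w_h\colon PB_U(\pi)\to\Loops^\Gamma Y,\qquad(y,a)\mapsto(y,ah),
\]
which is a locally constant function of $h$. Define
\[
F^\theta(\ph\circ\pi^!)=\Loops^\Gamma\ph\circ\sum_U\int w_h\circ\pi_U^!\;d\theta_U(h).
\]
This is a finite $\Z_p$-linear combination of spans.

\begin{prop}\label{propFunctor}
Let $\theta$, $\theta'$, and $\theta''$ be winding systems.
\begin{enumerate}
\item $F^\theta$ is a transfer structure on $\Loops^\Gamma$ that respects products.
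\item If $\nu$ is compatible with $\theta'$ and $\theta$, then $\nu^*=\int f^*\,d\nu(f)$ is a natural transformation $F^\theta\Rightarrow F^{\theta'}$.
\item If $\theta'$ and $\theta''$ live on lattices $\Lambda'$ and $\Lambda''$, then the product measures $\theta'_{U\cap\Lambda'}\oplus\theta''_{U\cap\Lambda''}$ form a winding system $\theta'\oplus\theta''$ on $\Lambda'\oplus\Lambda''$. The exponential law identifies $F^{\theta'\oplus\theta''}$ with $F^{\theta''}\circ F^{\theta'}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The formula is additive in the span, and it agrees with $\Loops^\Gamma$ on forward maps because $\theta_\Gamma=[\id]$. If $\pi'$ is the pullback of $\pi$ along $X'\to X$, then $PB(\pi')$ is the pullback of $PB(\pi)$ along $\Loops^\Gamma X'\to\Loops^\Gamma X$. The map $PB(\pi')\to PB(\pi)$ preserves stabilizers and commutes with each $w_h$. So $F^\theta$ respects the composite of a forward map followed by a transfer.

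It remains to compose $\pi$ with a second cover $\varpi\colon Z\to Y$. Since $w_h$ lies over $Y$, the pullback of $PB(\varpi)$ along $w_h$ is $PB_U(\pi)\x_YZ$. As $U$ varies, these groupoids partition $PB(\pi\varpi)$. Consider a component whose objects $(z,a)$ have stabilizer $V\leq U$. The stabilizer of $(z,ah)$ is $h^{-1}V$. On this component, $F^\theta(\varpi^!)F^\theta(\pi^!)$ therefore applies
\[
\iint w_{hh'}\,d\theta_{h^{-1}V}(h')\,d\theta_U(h)=\int w_{h''}\,d\theta_V(h''),
\]
which is what $F^\theta((\pi\varpi)^!)$ applies. Thus $F^\theta$ is a functor.

Over the loops that are constant in $Q$, the groupoid $PB(Q\x\pi)$ is $Q\x PB(\pi)$, with the same stabilizers and with the maps $Q\x w_h$. So $F^\theta$ respects products.

(ii) Naturality for forward maps is clear. Both $\nu^*F^\theta(\pi^!)$ and $F^{\theta'}(\pi^!)\nu^*$ are sums over $U$ of $\pi_U^!$ followed by an integral of the maps $(y,a)\mapsto(y,ah)$ over $h\in\Hom(\Gamma',U)$. The measures used are $\theta_U\nu$ and $r'_U(\nu)$, respectively.

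(iii) We have $(h'\oplus h'')^{-1}V\cap\Lambda'=h'^{-1}(V\cap\Lambda')$, and likewise for $\Lambda''$. So the cocycle condition is the product of the conditions for $\theta'$ and $\theta''$. Now apply $F^{\theta''}$ to the spans $w_{h'}\circ\pi_{U'}^!$ that make up $F^{\theta'}(\pi^!)$. The groupoids $PB(\pi_{U'})$ that arise partition the groupoid of triples $(y,a',a'')$ with $a'$ and $a''$ commuting. If such a triple has stabilizer $U\leq\Lambda'\oplus\Lambda''$, then $U'=U\cap\Lambda'$, and its stabilizer as an object of $PB(\pi_{U'})$ is $U\cap\Lambda''$. It is sent to $(y,a'h',a''h'')$, integrated against $\theta'_{U\cap\Lambda'}$ and $\theta''_{U\cap\Lambda''}$. This is $F^{\theta'\oplus\theta''}(\pi^!)$.
\end{proof}

\begin{example}\label{exMu}
Let $v$ be the $p$-adic valuation and let $\mu$ be a measure on $p\Z_p$. We multiply measures on $\Z_p$ using the multiplication of $\Z_p$. Define
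\begin{equation}\label{eqMu}
\mu_k=[1]\quad(-\infty\leq k\leq0),\qquad\mu_k=\int[x]\,\mu_{k-v(x)}\,d\mu(x)\quad(k\geq1).
\end{equation}
By induction, $\mu_k$ is supported on $p^k\Z_p$ for $k\geq0$, and it has mass $1$ if $\mu$ does. We claim that $\int[z]\,\mu_{l-v(z)}\,d\mu_k(z)=\mu_l$ for $k\leq l$. This is trivial for $k\leq0$. For $k\geq1$, induction on $k$ shows that the left side is
\[
\int[x]\int[y]\,\mu_{l-v(x)-v(y)}\,d\mu_{k-v(x)}(y)\,d\mu(x)=\int[x]\,\mu_{l-v(x)}\,d\mu(x)=\mu_l.
\]

For an open subgroup $U$ of a lattice $\Lambda$, let $p^{k(U)}$ be the exponent of $\Lambda/U$. A scalar $x$ satisfies $k(x^{-1}U)=\max(k(U)-v(x),0)$. By the claim, $\theta^\mu_U:=\mu_{k(U)}$ is a winding system on $\Lambda$, supported on the scalars. For $\mu=0$ it gives the usual transfer, which discards the loops that do not lift.
\end{example}

\section{Properties of $\tw\Lambda$}\label{secProperties}

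For $X$ of level $e$, define the \emph{shear} $s$ to be the automorphism of $T_\Lambda\x\Loops^\Lambda X$ given on the component of $a$ by $s(t,z)=(t,a(t)z)$. It is natural for forward maps, and \eqref{eqEv} gives
\begin{equation}\label{eqShear}
s\circ\ev_{f,g}=(g\x f^*)\circ s.
\end{equation}
Each transfer structure $F$ on $\Loops^\Lambda$ therefore determines a transfer structure
\[
F^\dagger(\alpha)=s^{-1}\circ(T_\Lambda\x F(\alpha))\circ s
\]
on $T_\Lambda\x\Loops^\Lambda$. If $f^*$ is natural from $F$ to $F'$, then $\ev_{f,g}$ is natural from $F^\dagger$ to $F'^\dagger$ for every $g$.

\begin{definition}\label{defBlockFunctor}
Let $\Lambda$ have a block decomposition. For an open subgroup $U$, let $k_B(U)$ be the least $k\geq0$ with $p^kB\subset U$, and let $h_U\colon\Lambda\to U$ multiply each block $B$ by $p^{k_B(U)}$. The measures $[h_U]$ form a winding system, namely the sum over the blocks of the systems $\theta^{[p]}$. Let $F_\Lambda$ be its functor, and put $\tw\Lambda=F_\Lambda^\dagger$.
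\end{definition}

\begin{proof}[Proof of Theorem \ref{thmExistence}]
By Proposition \ref{propExtend}, it suffices to check each claim on $p$-groups.

$(\emptyset)$ Let $\alpha\in\Ap(G,H)$ and let $a=(a_1,\dots,a_n)$ be a commuting tuple in $G$. Write the restriction of $\alpha$ to $C_G(a)$ as $\sum c_{R,\ph}[R,\ph]$. The inclusion $C_G(a)\to G$ identifies the two components indexed by $a$, so we may use this restriction to compute $F_\Lambda(\alpha)$ on that component. Let $k_i$ be the least positive integer with $a_i^{k_i}\in R$. As $a$ is central in $C_G(a)$, the summand $[R,\ph]$ contributes $[R,\ph]$, landing in the component of $(\ph(a_1^{k_1}),\dots,\ph(a_n^{k_n}))$. After conjugation by the shear, this becomes the transfer to the subgroup $\{(t,z)\mid a(t)z\in R\}$ followed by the homomorphism
\[
(t,z)\mapsto\bigl(t,\ \ph(a_1^{t_1-k_1t_1}\cdots a_n^{t_n-k_nt_n}z)\bigr).
\]
This is the formula for $\tw n$ in \cite[Proposition 3.31]{RSS1} and \cite[Proposition 5.7]{RSS2}.

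(i) and (ii) If $f$ takes a block $B'$ onto a block $B$, then $k_{B'}(f^{-1}U)=k_B(U)$. So a block map satisfies $h_Uf=fh_{f^{-1}U}$, which is \eqref{eqCompatible}. Now apply Proposition \ref{propFunctor}(ii) and \eqref{eqShear}.

(iii) By Proposition \ref{propFunctor}(i) and (iii), the composite
\[
T_{\Lambda''}\x T_{\Lambda'}\x F_{\Lambda'\oplus\Lambda''}X\cong T_{\Lambda''}\x T_{\Lambda'}\x F_{\Lambda''}F_{\Lambda'}X\to T_{\Lambda''}\x F_{\Lambda''}(T_{\Lambda'}\x F_{\Lambda'}X)
\]
is natural. The shear for $\Lambda'\oplus\Lambda''$ identifies $\tw{\Lambda'\oplus\Lambda''}$ with its source, and the shears for $\Lambda'$ and $\Lambda''$ together identify $\tw{\Lambda''}\tw{\Lambda'}$ with its target. On the components concerned, both identifications are $(t'',t',z)\mapsto(t'',t',a'(t')a''(t'')z)$. So the same inclusion is natural from $\tw{\Lambda'\oplus\Lambda''}$ to $\tw{\Lambda''}\tw{\Lambda'}$.
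\end{proof}

\begin{example}
Here is a quick way to see that $\GL_2(\Z_p)$-equivariance conflicts with partial evaluation, at any level $e\geq2$. Together they would make the operations $(a_1,a_2)\mapsto a_2$ and $(a_1,a_2)\mapsto pa_1+a_2$ commute with transfers after applying $\Phi^1$. Take $G=\Z/p^2$ and $H=pG$. The two operations agree on pairs in $H$, but they take the pair $(1,0)$ in $G$ to $0$ and $p$. By \eqref{eqMackey}, these have the distinct transfers $p\cdot[0]$ and $p\cdot[p]$.
\end{example}

\section{Every transfer structure has a winding system}\label{secExtraction}

Let $\Lambda$ be a lattice, $T$ a finite abelian $p$-group, and $L$ a transfer structure on $T\x\Loops^\Lambda$ at a level $e\geq2$. Call a finite abelian $p$-group \emph{small} if the square of its exponent divides $p^e$. Products of small groups are small, and so is $C=\Z/p$.

For abelian $G$, the groupoid $\Loops^\Lambda G$ is a union of copies of $G$ indexed by the homomorphisms $a\colon\Lambda\to G$. Let $H\leq G$, and restrict $L(\tr^G_H)$ to the subgroup $0\x G$ of the component of $a$. The part landing in the component of $b\colon\Lambda\to H$ has a unique expression
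\[
\sum c(a;b,K,\tau,\psi)\,[K,(\tau,\psi)],\qquad K\leq G,\quad\tau\colon K\to T,\quad\psi\colon K\to H.
\]
We call $(b,K,\tau,\psi)$ a \emph{term} for $(G,H,a)$ if its coefficient is nonzero. Functoriality leaves few possibilities for the terms.

\begin{lemma}\label{lemTerms}
Let $G$ be small and let $(b,K,\tau,\psi)$ be a term for $(G,H,a)$.
\begin{enumerate}
\item We have $\psi(x)\in\langle x\rangle$ for all $x\in K$. In particular, $\psi$ acts by a scalar on the socle $\{x\in K\mid px=0\}$.
\item We have $b(\Lambda)\subset a(\Lambda)$.
\item If $G=G_0\x C$ with $a(\Lambda)\subset G_0$ and $C\subset H\cap K$, then $\tau(C)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ph\colon G'\to G$ be a surjection from an abelian group of level $e$, and put $H'=\ph^{-1}H$. Since $\Lambda$ is free, $a$ lifts to some $a'\colon\Lambda\to G'$. Apply $L$ to $\tr^G_H\ph=\ph\tr^{G'}_{H'}$. On the left, $[K,(\tau,\psi)]$ becomes $[\ph^{-1}K,(\tau\ph,\psi\ph)]$, and distinct terms remain distinct. On the right, $[K',(\tau',\psi')]$ becomes $[K',(\tau',\ph\psi')]$. Hence, for every choice of $a'$,
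\begin{equation}\label{eqLift}
c(a;b,K,\tau,\psi)=\sum_{\ph b'=b,\ \ph\psi'=\psi\ph}c(a';b',\ph^{-1}K,\tau\ph,\psi').
\end{equation}
We use this for three different surjections.

(i) Let $q$ be the exponent of $G$, and let $\chi\colon G\to\Q_p/\Z_p$ be a character with $\chi(x)=0$. Take
\[
G'=\{(y,u)\in G\x\Q_p/\Z_p\mid\chi(y)=qu\}.
\]
This finite group surjects onto $G$ and is killed by $q^2$. By \eqref{eqLift}, $\psi$ lifts to some $\psi'$. The element $(x,0)$ is killed by $q$, and hence so is $\psi'(x,0)=(\psi(x),u)$. Thus $\chi(\psi(x))=qu=0$. As this holds for every such $\chi$, we get $\psi(x)\in\langle x\rangle$. On the socle every nonzero vector is then an eigenvector, so $\psi$ is a scalar there.

(ii) Put $D=G/a(\Lambda)$, and take $G'=G\x D^N$ and $a'=(a,0)$. The $p$-group $\Hom(D,D^N)$ acts on $G'$, with $\beta$ acting by $\gamma(y,d)=(y,d+\beta(\bar y))$. These automorphisms satisfy $\ph\gamma=\ph$ and $\gamma a'=a'$. They permute the indices in \eqref{eqLift} by $(b',\psi')\mapsto(\gamma b',\gamma\psi'\gamma^{-1})$. They also preserve the coefficients, by \eqref{eqLift} applied to $\gamma$ itself. If $b(t)\notin a(\Lambda)$ for some $t\in\Lambda$, the orbit of $b'(t)$ has at least $p^N$ elements. Every orbit of indices then has size divisible by $p^N$. So $p^N$ divides $c(a;b,K,\tau,\psi)$ for all $N$, a contradiction.

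(iii) Take $G'=G_0\x C\x C$ and $a'=(a,0,0)$, and let $\ph_1,\ph_2\colon G'\to G$ each forget one copy of $C$. Both give the same subgroup $H'$. Consider the terms $(b',K',\tau',\psi')$ for $(G',H',a')$ with $K'\supset C\x C$. By (i) and (ii), $b'$ lands in $G_0$, while $\psi'$ preserves $K'\cap G_0$ and acts on $C\x C$ by a scalar. So $b'$ and $\psi'$ are determined by $\ph_ib'$ and $\ph_i\psi'$, and none of these terms cancels on composing with $\ph_i$. The comparison that gave \eqref{eqLift} now shows that $\tau'$ factors through $\ph_i$. This holds for both $i$, so $\tau'(C\x C)=0$. By \eqref{eqLift}, one of these $\tau'$ is $\tau\ph_1$.
\end{proof}

For small $G$, let
\[
N(G)\subset\Phi^C\bigl(T\x\Loops^\Lambda(G\x C)\bigr)
\]
be the span of the homomorphisms $a\x\lambda\colon\Lambda\x C\to G\x C$, for $a\colon\Lambda\to G$ and $\lambda\in\End(C)$, taken with trivial $T$-coordinate. Define a surjection $\varepsilon\colon N(G)\to\Z_p[\Hom(\Lambda,G)]$ by sending $[a\x\lambda]$ to $[a]$ if $\lambda\neq0$ and to $0$ otherwise.

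\begin{lemma}\label{lemR}
The map $\Phi^CL(\tr^{G\x C}_{H\x C})$ takes $N(G)$ to $N(H)$, and there is a unique linear map $r^G_H\colon\Z_p[\Hom(\Lambda,G)]\to\Z_p[\Hom(\Lambda,H)]$ such that
\begin{equation}\label{eqR}
\varepsilon\circ\Phi^CL(\tr^{G\x C}_{H\x C})=[G:H]\;r^G_H\circ\varepsilon\quad\text{on }N(G).
\end{equation}
For $J\leq H\leq G$ and any homomorphism $\ph\colon G'\to G$ of small groups, we have
\begin{equation}\label{eqRelations}
r^G_G=\id,\qquad r^H_Jr^G_H=r^G_J,\qquad r^G_H\ph_*=\ph_*r^{G'}_{\ph^{-1}H}.
\end{equation}
If $g\x f^*$ is natural between two such transfer structures, then $f^*$ commutes with their maps $r^G_H$.
\end{lemma}

\begin{proof}
Consider a term $(b,K,\tau,\psi)$ for $(G\x C,H\x C,a)$. By Lemma \ref{lemTerms}, $b$ lands in $H$. The term takes $[a\x0]$ to a multiple of $[b\x0]$. For $\lambda\neq0$, it kills $[a\x\lambda]$ unless $C\subset K$. If $C\subset K$, the lemma shows that $\psi$ acts on $C$ by a scalar $\kappa$ and that $\tau(C)=0$. The image is then $[G\x C:K]\,[b\x\kappa\lambda]$, times the coefficient of the term. This proves the first claim.

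If $\kappa\neq0$, then $\psi$ is injective on the socle of $K$, and hence injective. Since $\psi(K)\subset K$, we get $K=\psi(K)\subset H\x C$. So $[G:H]$ divides $[G\x C:K]$, and \eqref{eqR} holds with
\begin{equation}\label{eqRFormula}
r^G_H[a]=\sum_{C\subset K,\ \psi(C)\neq0}[H\x C:K]\;c(a;b,K,\tau,\psi)\,[b].
\end{equation}
The remaining claims follow from functoriality, \eqref{eqMackey}, and naturality, after dividing by the indices in \eqref{eqR}.
\end{proof}

\begin{prop}\label{propExtraction}\leavevmode
\begin{enumerate}
\item If a diagram is realizable at infinitely many levels, then its lattices carry winding systems with which every $f$ is compatible.
\item Every transfer structure $F$ on $\Loops^\Lambda$ determines a winding system $\theta(F)$ by $r^G_H[a]=[a]\,\theta(F)_{a^{-1}H}$. We have $\theta(F^\theta)=\theta$. If $f^*$ is natural from $F$ to $F'$, then $f$ is compatible with $\theta(F')$ and $\theta(F)$.
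\end{enumerate}
\end{prop}

\begin{proof}
(i) Conjugate the given transfer structures by the shear. By \eqref{eqShear}, the maps $g\x f^*$ are then natural. For each lattice and each pair $H\leq G$ of finite abelian $p$-groups, Lemma \ref{lemR} provides a map $r^G_H$ at all but finitely many of the given levels. These maps lie in a finitely generated $\Z_p$-module that does not depend on the level. That module is compact, so we may take their limit along a fixed nonprincipal ultrafilter on the set of levels. The limits satisfy \eqref{eqRelations} for all finite abelian $p$-groups and commute with every $f^*$.

Let $q_k\colon\Lambda\to\Lambda/p^k\Lambda$ be the projection, and let $U\leq\Lambda$ be open. By the third relation in \eqref{eqRelations}, the elements $r^{\Lambda/p^k\Lambda}_{U/p^k\Lambda}[q_k]$ for $k\geq k(U)$ are compatible. They define a measure $\theta_U$ on $\Hom(\Lambda,U)$. Every $a\colon\Lambda\to G$ factors through some $q_k$, so the same relation gives $r^G_H[a]=[a]\,\theta_{a^{-1}H}$. Applied to the $[q_k]$, the first two relations now say that $\theta$ is a winding system, and commutation with $f^*$ gives \eqref{eqCompatible}.

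(ii) Use the same construction with $T=0$, where no limit is needed. For $F^\theta$, all terms in \eqref{eqRFormula} have $K=H\x C$ and $\psi=\id$, and the coefficients of the $[b]$ are those of $[a]\,\theta_{a^{-1}H}$. So $\theta(F^\theta)=\theta$.
\end{proof}

\section{Naturality forces a block decomposition}\label{secBlocks}

Let $\theta$ be a winding system on a lattice $\Lambda$. Its measures take values in $\Z_p$, so we can integrate continuous functions against them. In particular, we have the first moments
\[
m_U=\int h\,d\theta_U(h)\in\Hom(\Lambda,U).
\]
They satisfy $m_\Lambda=\id$. For a compatible homomorphism $f\colon\Lambda'\to\Lambda$, \eqref{eqCompatible} gives
\begin{equation}\label{eqMoments}
m_Uf=fm'_{f^{-1}U}.
\end{equation}

\begin{definition}
A submodule $R\subset\Lambda$ is \emph{admissible} if every $m_U$ preserves $R$ and the restriction $m_U|_R$ depends only on $U\cap R$. For admissible $R$, put
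\[
e_R=\lim_k m_{R+p^k\Lambda}\in\End(\Lambda).
\]
The limit is taken along a nonprincipal ultrafilter on the natural numbers, the same one for all lattices.
\end{definition}

Both $0$ and $\Lambda$ are admissible.

\begin{lemma}\label{lemAdmissible}\leavevmode
\begin{enumerate}
\item The map $e_R$ is a projection onto $R$, and it preserves every admissible submodule.
\item Finite sums and intersections of admissible submodules are admissible, and they satisfy $R\cap\sum_iR_i=\sum_i(R\cap R_i)$.
\item A compatible $f\colon\Lambda'\to\Lambda$ takes admissible submodules to admissible submodules. If $f$ is injective, then $R\subset\Lambda'$ is admissible if and only if $fR$ is, and in that case $e_{fR}f=fe'_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $U\supset R$, then $m_U|_R=m_\Lambda|_R=\id$. So $e_R$ is the identity on $R$, and its image lies in $\bigcap_k(R+p^k\Lambda)=R$. Submodules are closed, so $e_R$ preserves every submodule preserved by all of the $m_U$.

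(ii) Sums are clear. For intersections, let $R$ and $R'$ be admissible and suppose that $U\cap R\cap R'=V\cap R\cap R'$. Put $W_0=(U\cap R)+(V\cap R')$. By the modular law, $W_0\cap R=U\cap R$ and $W_0\cap R'=V\cap R'$. The submodule $W_0$ is open in $R+R'$, which is a summand of $\Lambda$ by (i). For large $k$, the open subgroup $W=W_0+p^k\Lambda$ therefore meets $R+R'$ in $W_0$. Then $m_U=m_W=m_V$ on $R\cap R'$, so $R\cap R'$ is admissible. Finally, if $x=\sum x_i$ with $x\in R$ and $x_i\in R_i$, then $x=\sum e_Rx_i$ and $e_Rx_i\in R\cap R_i$.

(iii) The first claim follows from \eqref{eqMoments}, since $U\cap fR$ determines $f^{-1}U\cap R$. Suppose that $f$ is an inclusion. Then $\Lambda'$ is admissible in $\Lambda$, and hence a summand. Every open subgroup of $\Lambda'$ has the form $U\cap\Lambda'$, and $m'_{U\cap\Lambda'}=m_U|_{\Lambda'}$. So the two notions of admissibility agree for $R\subset\Lambda'$. As $\Lambda'$ is a summand, $(R+p^k\Lambda)\cap\Lambda'=R+p^k\Lambda'$. Therefore $e_R|_{\Lambda'}=e'_R$.
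\end{proof}

For admissible $R$, let $R_-$ be the sum of the admissible submodules properly contained in $R$. It equals a finite subsum, so it is admissible. Put
\[
B_R=R\cap\ker e_{R_-},\qquad\text{so that }R=R_-\oplus B_R.
\]

\begin{prop}\label{propBlocks}
The nonzero $B_R$ form a block decomposition of $\Lambda$. Every compatible injection is a block map for these decompositions.
\end{prop}

\begin{proof}
Admissible submodules are summands, so a proper inclusion between them increases the rank. By induction on the rank, each admissible $R$ is the sum of the $B_{R'}$ with $R'\subset R$. In particular, the $B_R$ span $\Lambda$.

Suppose that $x_1+\dots+x_l=0$, where $0\neq x_i\in B_{R_i}$ and the $R_i$ are distinct. We may assume that $R_1$ is maximal among them. By Lemma \ref{lemAdmissible}(ii),
\[
x_1\in R_1\cap\sum_{i>1}R_i=\sum_{i>1}(R_1\cap R_i)\subset(R_1)_-.
\]
This forces $x_1=0$, a contradiction. So the sum is direct.

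For a compatible injection $f$, Lemma \ref{lemAdmissible}(iii) gives $f(R_-)=(fR)_-$, and then $f(B_R)=B_{fR}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCriterion}]
Condition (iii) implies (ii), using the functors $(F^\theta)^\dagger$ and Proposition \ref{propFunctor}. Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{propExtraction}. Condition (iv) implies (ii) by Theorem \ref{thmExistence}. For injective maps, (iii) implies (iv) by Proposition \ref{propBlocks}.
\end{proof}

Once the blocks and their symmetries are prescribed, we can also treat maps that are not injective.

\begin{prop}\label{propMaximal}
Let $\Lambda$ and $\Lambda'$ have block decompositions and winding systems. Suppose that each block carries a winding system with which its inclusion is compatible, and that all automorphisms of the blocks of rank at least $2$ are compatible. Then every compatible $f\colon\Lambda'\to\Lambda$ is a block map.
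\end{prop}

\begin{proof}
On a block $B$ of rank at least $2$, \eqref{eqMoments} shows that each moment commutes with $1+p^k\End(B)$ for large $k$. So it is a scalar, as it trivially is in rank $1$. Hence all moments of $\Lambda$ and $\Lambda'$, and all of the projections $e_R$, act on each block by a scalar. The blocks are admissible by Lemma \ref{lemAdmissible}(iii).

Let $B'$ be a block of $\Lambda'$. Then $R=fB'$ is admissible. It is the image of $e_R$, so it is a sum of blocks. By \eqref{eqMoments}, every $m_U$ acts on $R$ by a single scalar, and therefore so does $e_B$ for each block $B\subset R$. Thus $R$ is a single block or zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMonomial}]
The maps $f$ in the statement are the block maps for the coordinate decompositions, so the condition is sufficient by Theorem \ref{thmExistence}. Conversely, Theorem \ref{thmCriterion} gives winding systems with which all maps of the enlarged diagram are compatible. Composites of compatible maps are compatible, and this applies to every coordinate inclusion $\Z_p\to\Z_p^n$. Now use Proposition \ref{propMaximal}.
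\end{proof}

\begin{example}\label{exNoninjective}
Injectivity cannot be dropped from the last part of Theorem \ref{thmCriterion}. Let $p$ be odd. Take the three coordinate projections $\Z_p^3\to\Lambda_{ij}=\Z_p^2$, and the inclusions into $\Lambda_{ij}$ of the two lines spanned by $(1,\pm c_{ij})$, where $c_{12}=c_{23}=1$ and $c_{13}=1+p$. If all of these were block maps, a vector in a block of $\Z_p^3$ would satisfy $x_2=\pm x_1$, $x_3=\pm x_2$, and $x_3=\pm(1+p)x_1$. It would then be zero.

The diagram is nevertheless realizable. Use the two lines as the blocks of $\Lambda_{ij}$. The coordinate projections $\Lambda_{ij}\to\Z_p$ are block maps, so the structures $F_{\Lambda_{ij}}$ agree on the intersections of the $\Loops^{\Lambda_{ij}}$ inside $\Loops=\Loops^{\Z_p^3}$. They glue to a transfer structure on the union $\Loops'$ of the components with at least one trivial coordinate. If $u_i\in\End(\Z_p^3)$ kills the $i$th coordinate, then $1-\prod_i(1-u_i^*)$ retracts $\Loops$ onto $\Loops'$. Hence $\Loops\cong\Loops'\oplus\Loops/\Loops'$, naturally for forward maps. The quotient inherits a transfer structure from $F_{\Z_p^3}$ with the coordinate blocks. The direct sum of the two structures makes every $f^*$ natural, and we apply $(-)^\dagger$.
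\end{example}

\section{Classification and uniqueness}\label{secUniqueness}

\begin{prop}\label{propDetermined}
A transfer structure $F$ on $\Loops^\Lambda$ that respects products is determined by $\theta(F)$.
\end{prop}

\begin{proof}
It suffices to determine $\Phi^QF$ for each finite $p$-group $Q$. Let $\pr$ denote projection to $Q$. For $\alpha\in\Ap(G,H)$ and $\rho\colon\Lambda\x Q\to G$, the product hypothesis gives
\begin{equation}\label{eqProduct}
\Phi^QF(\alpha)[\rho]=\sum_\sigma c_\sigma[\sigma]\quad\Longrightarrow\quad\Phi^QF(Q\x\alpha)[(\pr,\rho)]=\sum_\sigma c_\sigma[(\pr,\sigma)].
\end{equation}
If $\rho$ is trivial on $Q$, with restriction $a$ to $\Lambda$, the inclusion $\Phi^1\subset\Phi^Q$ turns this into
\[
\Phi^QF(\alpha\x Q)[a\x\id_Q]=\bigl(\Phi^1F(\alpha)[a]\bigr)\x\id_Q.
\]
Taking $Q=C$ and comparing with \eqref{eqR}, we find that $\Phi^1F(\tr^G_H)=[G:H]\,r^G_H$ for abelian $G$. For abelian $G$ and arbitrary $Q$, we therefore have
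\begin{equation}\label{eqKnown}
\Phi^QF(\tr^{G\x Q}_{H\x Q})[a\x\id_Q]=[G:H]\,\bigl([a]\,\theta(F)_{a^{-1}H}\bigr)\x\id_Q.
\end{equation}

Put $G_k=\Lambda/p^k\Lambda\x Q$, and let $\rho_k\colon\Lambda\x Q\to G_k$ be the projection. Every $\rho$ factors through some $\rho_k$, and every morphism out of $G_k$ is a combination of transfers followed by homomorphisms. So it is enough to determine
\[
\Phi^QF(\tr^{G_k}_H)[\rho_k]=\sum_\sigma c_\sigma[\sigma]
\]
for each $H\leq G_k$, where $\sigma$ runs through the conjugacy classes of homomorphisms $\Lambda\x Q\to H$. If $Q\subset H$, the answer is given by \eqref{eqKnown}. We show that the sum vanishes otherwise. Suppose that $c_\sigma\neq0$.

By \eqref{eqMackey} for the surjections $G_l\to G_k$, the class of $\sigma$ lifts to $G_l$ for all $l\geq k$. So its component $Q\to\Lambda/p^k\Lambda$ lifts to every $\Lambda/p^l\Lambda$ and must be trivial. Hence $\sigma(Q)\subset Q\cap H$.

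Now consider $\delta=(\pr,\id)\colon G_k\to Q\x G_k$. By \eqref{eqMackey}, we have $(Q\x\tr^{G_k}_H)\circ\delta=\delta\circ\tr^{G_k}_H$. Apply $\Phi^QF$, evaluate at $[\rho_k]$, and use \eqref{eqProduct}. This gives
\[
\sum_\sigma c_\sigma[(\pr,\sigma)]=\sum_\sigma c_\sigma[(\pr\circ\sigma,\sigma)].
\]
Since $c_\sigma\neq0$, the homomorphism $\pr\circ\sigma$ is conjugate to $\pr$. So $\sigma(Q)$ surjects onto $Q$, and we conclude that $Q\subset H$.
\end{proof}

\begin{lemma}\label{lemScalars}
Let $\Lambda\neq0$. The winding systems on $\Lambda$ with which all automorphisms are compatible are exactly the systems $\theta^\mu$ of Example \ref{exMu}, and $\mu$ is unique.
\end{lemma}

\begin{proof}
Automorphisms are clearly compatible with $\theta^\mu$. Conversely, suppose that they are compatible with $\theta$. Then $\theta_U$ is invariant under conjugation by the automorphisms preserving $U$.

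We first show that $\theta_U$ is supported on the scalars. Let $Z=h_0+p^k\End(\Lambda)$ be a coset containing no scalar. Some off-diagonal matrix unit $E$ does not commute with $h_0$ modulo $p^k$. For $i\geq\max(k,k(U))$, the automorphism $u=1+p^iE$ preserves $U$, and conjugation by $u$ preserves $Z$. If $u^m=1+mp^iE$ commutes with some $h\in Z$ modulo $p^l$, where $l\geq i+k$, then $p^{l-i-k}$ divides $m$. So every orbit of $u$ on $Z$ modulo $p^l$ has size divisible by $p^{l-i-k}$, and this number divides $\theta_U(Z)$. As $l$ is arbitrary, $\theta_U(Z)=0$.

Scalars are central, so $\theta_U$ depends only on the $\GL(\Lambda)$-orbit of $U$. The subgroups of index $p$ form one orbit and give a single measure $\mu$ on $p\Z_p$. Every proper open $V$ lies in such a subgroup, so
\[
\theta_V=\int[x]\,\theta_{x^{-1}V}\,d\mu(x).
\]
Comparing with \eqref{eqMu}, we get $\theta_V=\mu_{k(V)}$ by induction on $k(V)$.
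\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUniqueness}]
(i) By Propositions \ref{propFunctor}, \ref{propExtraction}(ii), and \ref{propDetermined}, the assignments $\theta\mapsto F^\theta$ and $F\mapsto\theta(F)$ are mutually inverse. Under this bijection, $f^*$ is natural if and only if $f$ is compatible.

(ii) The map $0\to\Lambda$ is compatible if and only if every $\theta_U$ has mass $1$. Together with Lemma \ref{lemScalars}, this gives the classification.

Let $\mu$ have mass $1$, and put $w=[0]+[1]-\mu$. This measure has mass $1$. It is invertible because $(\mu-[0])^j=\mu^j-[0]$ tends to zero. Let $r$ denote the operators of $\theta^\mu$. For a proper open $U$, we have $r_U([0])=[0]$ and $r_U([1])=\mu_{k(U)}=r_U(\mu)$. Hence
\[
r_U(w)=[0]=\theta^{[0]}_Uw.
\]
For $U=\Lambda$, both $r_U(w)$ and $\theta^{[0]}_Uw$ equal $w$. By Proposition \ref{propFunctor}(ii), $w^*$ is a natural isomorphism from the functor of $\theta^{[0]}$ to the functor of $\theta^\mu$. It commutes with $\GL(\Lambda)$ because $w$ is supported on the scalars, and with $\ev_0$ because $w$ has mass $1$.

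(iii) All automorphisms of $\Z_p$ are compatible with every winding system on $\Z_p$. So $F_1$ is the functor of $\theta^\mu$ for some $\mu$ of mass $1$. By the exponential laws and Proposition \ref{propFunctor}(iii), $F_n$ is the functor of $(\theta^\mu)^{\oplus n}$. The product measure $w^{\oplus n}$ is compatible with $(\theta^\mu)^{\oplus n}$ and $(\theta^{[0]})^{\oplus n}$, since the condition factors over the coordinates. It is invertible and symmetric, and its restrictions to coordinate sublattices are the measures $w^{\oplus m}$. So it gives an isomorphism, with all of the stated compatibilities, from the family for $[0]$ to the family for $\mu$. This applies in particular to $\mu=[p]$, which gives the family underlying $\tw n$.
\end{proof}

\begin{remark}
The product hypothesis is needed in Theorem \ref{thmUniqueness}(i). Let $z$ be the idempotent given by the trivial homomorphism on each component. Every morphism $\alpha$ of $\Ap$ satisfies $(1-z)\alpha z=0$. So $D(\alpha)=z\alpha z+(1-z)\alpha(1-z)$ is a linear functor, and it fixes the forward maps. It takes $\tr^C_1$ to $p$ times the projection $C\to1$. Thus $D\circ F^\theta$ is a transfer structure that is not the identity functor on constant loops, and so it is not the functor of any winding system. Theorem \ref{thmCriterion} covers such structures as well.
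\end{remark}

\section{Evaluation maps for nonabelian groups}\label{secNonabelian}

\begin{lemma}\label{lemRetract}
Let $\rho\colon\Gamma\to R$ be a retraction onto a subgroup, and let $z$ be the trivial endomorphism of $\Gamma$. Put $\theta_\Gamma=[\id]$. For proper open $U$, put $\theta_U=[\rho]$ if $R\leq U$ and $\theta_U=[z]$ otherwise. Then $\theta$ is a winding system.
\end{lemma}

\begin{proof}
Let $V\leq U$. The cocycle condition is trivial for $U=\Gamma$. If $R\not\leq U$, both sides are $[z]$. Suppose that $R\leq U\neq\Gamma$. If $R\leq V$, then $\rho^{-1}V=\Gamma$ and both sides are $[\rho]$. If $R\not\leq V$, then $R\not\leq\rho^{-1}V$ and both sides are $[z]$.
\end{proof}

For $R=1$ we get a winding system $\theta^z$ on any $\Gamma$. It replaces a loop that does not lift by a constant loop. All automorphisms, and the map $1\to\Gamma$, are compatible with it.

\begin{proof}[Proof of Theorem \ref{thmNonabelian}]
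(i) The shear of Section \ref{secProperties} is not available, since $a(P)$ need not lie in $C_G(a)$. We use an additive substitute. Let $c\colon P\x X\to P\x\Loops^PX$ be the inclusion of the constant loops. Define $u,u_0\colon P\x\Loops^PX\to P\x X$ on the component of $a$ by
\[
u(t,y)=(t,a(t)y),\qquad u_0(t,y)=(t,y).
\]
These maps are $\Aut(P)$-equivariant and natural for forward maps, and $uc=u_0c=\id$. So $c(u-u_0)$ has square zero, and $s=\id+c(u-u_0)$ is an equivariant automorphism with $u_0s=u$. Let $F$ be the functor of $\theta^z$. Then $s^{-1}(P\x F(-))s$ is an $\Aut(P)$-equivariant transfer structure. Since $u_0=P\x\ev_0$ is natural for $P\x F$, the map $u$ is natural for the new structure. Evaluation is $u$ followed by the projection to $X$.

(ii) Put $R=f(\Gamma')$. If $R$ is a retract, use Lemma \ref{lemRetract} on $\Gamma$ and $\theta^z$ on $\Gamma'$. Both sides of \eqref{eqCompatible} are $[f]$ if $R\leq U$, and both are the trivial homomorphism otherwise. So $f^*$ is natural.

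Conversely, suppose that $f^*\colon F\Rightarrow F'$ is natural. Let $a\colon\Gamma\to G$ be a finite quotient, put $H=a(R)$, and let $b\colon\Gamma'\to H$ be the surjection $af$. Then
\[
f^*\bigl(\Phi^1F(\tr^G_H)[a]\bigr)=\Phi^1F'(\tr^G_H\circ\incl)[b].
\]
Expand $\tr^G_H\circ\incl$ by the double coset formula. A double coset outside $N_G(H)$ gives a transfer followed by a homomorphism onto a proper subgroup of $H$, so it contributes no surjections $\Gamma'\to H$. A coset $gH\subset N_G(H)$ contributes the class of $b$ conjugated by $g$. The coefficient of $[b]$ is therefore a positive integer. Looking at the left side, we find a homomorphism $a'\colon\Gamma\to H$ with $a'f$ conjugate to $b$, and we may arrange that $a'f=b$.

As $G$ varies, the sets of such $a'$ form an inverse system of nonempty finite sets. A point of the limit is a homomorphism $\rho\colon\Gamma\to R$ with $\rho f=f$, that is, a retraction onto $R$.
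\end{proof}

\end{document}
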